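# Auto-bidding with Budget Constraints and Untrusted Predictions: The Exact Efficiency Trade-off

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study auctions for auto-bidders with return-on-spend (ROS) and budget constraints when the platform has a prediction of the market that may be arbitrarily wrong. A design is $C$-consistent if its price of anarchy (PoA) for liquid welfare is at most $C$ when the prediction is correct. It is $R$-robust if its PoA is always at most $R$. We determine the optimal trade-off over all ways of running a separate auction for each query. For $1<C\le 2$ and an unrestricted number of bidders, the best robustness is

$$R=2+\frac{(2-C)^2}{4(C-1)}.$$

For example, accepting a worst case of $2.125$ instead of $2$ lowers the PoA under a correct prediction from $2$ to $1.5$. The curve is attained by a proportional auction that caps the marginal price of the predicted winner. This auction always has a pure equilibrium, and its guarantees tolerate errors in both the prediction and the bidding. For approximate equilibria, the lower bound allows arbitrary bid spaces and assumes no truthfulness, monotonicity, continuity or anonymity. Finally, we show that budgets are the reason the curve diverges at $C=1$. Without them, there is an auction that is fully efficient under a correct prediction and always has PoA at most $4$.

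## 1 Introduction

An auto-bidder buys as much value as it can for an advertiser, while spending no more than the advertiser's budget and no more than the value obtained. Competition between such bidders can waste half of the attainable welfare [1]. With many bidders, neither randomization nor non-truthful pricing removes this loss, under mild assumptions on the auction [13]. Liaw, Mehta and Zhu [14] showed that budgets make matters much worse for deterministic auctions. They also showed that a randomized first-price auction recovers the factor $2$ in the limit of its parameter.

The main known way past the factor $2$ is to use the platform's predictions of the bidders' values, as boosts or reserve prices [3, 8, 9]. The resulting guarantees assume that the predictions are correct up to a bounded error. Without that assumption these auctions can lose everything. A reserve above all values sells nothing, and a large boost for the wrong bidder shuts out all the others.

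A platform therefore has two options with proven guarantees. It can ignore its predictions and risk half of the welfare, or trust them and risk all of it. This paper answers the following questions.

- Can one auction beat the factor $2$ when the prediction is right and keep a constant PoA when it is wrong?
- What is the best trade-off between the two guarantees, over all auction formats?
- Do budget constraints change the answer?

### 1.1 Our contributions

We work in the model of [14]. Bidders have ROS and budget constraints that hold in expectation, they may bid non-uniformly, and the benchmark is the best randomized allocation. For $1<C\le2$, let

$$\varphi(C)=1+\frac{C^2}{4(C-1)}=2+\frac{(2-C)^2}{4(C-1)}.$$

We first introduce the *capped proportional auction* and prove that it is $\varphi(C)$-robust (Theorem 3.1) and $C$-consistent (Theorem 3.2). The consistency bound also covers predictions that are only approximately right, or right on only some queries. The auction has a pure equilibrium for every instance and every prediction (Theorem 3.4). Equilibrium existence was left open for the auctions of [14].

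Next, we prove that every $C$-consistent design for $n$ bidders has robustness at least $\varphi(C)-1/(n-1)$ (Theorem 4.1). The auction for each query may depend on the whole predicted instance. For guarantees that survive arbitrarily small optimization errors, we assume only that payments are nonnegative, that a bidder can abstain for free, and that approximate equilibria exist. A second version of the theorem covers exact equilibria. Table 1 lists some points on the resulting curve.

**Table 1.** The optimal trade-off with ROS and budget constraints.

| PoA under a correct prediction | $2$ | $1.5$ | $4/3$ | $4-2\sqrt2\approx1.17$ | $1.1$ | $1$ |
|---|---|---|---|---|---|---|
| Best worst-case PoA | $2$ | $2.125$ | $7/3$ | $3$ | $4.025$ | $\infty$ |

Finally, when the predicted instance has no budgets, we give an auction that is $1$-consistent and $4$-robust (Theorem 5.1). In [14], adding budgets did not worsen the bounds for randomized auctions under non-uniform bidding. With predictions, budgets decide whether full efficiency is compatible with any worst-case guarantee.

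### 1.2 Related works

Aggarwal et al. [1] introduced the auto-bidding model and proved the factor $2$ for truthful auctions. Mehta [18] and Liaw, Mehta and Perlroth [13] improved it for two bidders and proved lower bounds tending to $2$ for many bidders. Budgets are treated in [14] and, for mixed populations of bidders, in [7]. See [2] for a survey.

The closest work concerns machine-learned advice. Deng et al. [9] showed that VCG with suitable additive boosts of weight $c$ obtains a $(c+1)/(c+2)$ fraction of the welfare of a benchmark allocation, even with budgets. Without budgets, Balseiro et al. [3] obtained a $(1+\gamma)/2$ fraction of the optimum from signals that lie in $[\gamma v,v)$ for every value $v$. Deng et al. [8] analyzed such advice in the first-price auction. We know of no earlier auto-bidding auction that benefits from advice and has a bounded PoA under arbitrary errors.

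We take consistency and robustness from Lykouris and Vassilvitskii [16]. An early use of unreliable estimates in ad allocation is [17]. These measures have been studied for auction revenue [4, 15] and for the PoA of cost-sharing and routing games [6, 11].

Our auction modifies Kelly's proportional mechanism [12]. For budgeted utility maximizers, Caragiannis and Voudouris [5] proved that this mechanism has liquid PoA $2$, and proved a general lower bound of $2-1/n$. Our lower bound builds on their idea of fixing an equilibrium and changing the bidders' types so that it remains one. Thang [20] proves the factor $2$ for proportional allocation with auto-bidders, so we do not claim the endpoint $C=2$ as new. That paper also states a bound tending to $1$ for a modified payment rule. By Theorem 4.1, such a bound must fall outside our hypotheses, which include equilibrium existence and unrestricted values.

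The revenue floor in our auction resembles Harberger's self-assessed tax (see [19]). Our existence proof uses a vanishing phantom bid, as in [10].

## 2 Preliminaries

There is a set $A$ of $n$ bidders and a finite set $Q$ of queries. An *instance* specifies values $v_{i,j}\ge0$ and budgets $B_i\in(0,\infty]$. An allocation is a nonnegative matrix $\pi$ with $\sum_i\pi_{i,j}\le1$ for each $j$. Its liquid welfare is

$$\mathrm{LW}=\sum_i\mathrm{LW}_i,\qquad \mathrm{LW}_i=\min\{B_i,V_i\},\qquad V_i=\sum_j\pi_{i,j}v_{i,j}.$$

Let $\mathrm{OPT}$ be the maximum liquid welfare. By discarding excess allocation, we can choose an optimum $\pi^*$ such that $\mathrm{OPT}_i:=\sum_j\pi^*_{i,j}v_{i,j}\le B_i$ for every $i$. We write $(z)_+=\max\{z,0\}$.

### 2.1 Auctions and predictions

An *auction* for one query gives each bidder an arbitrary set of bids, which includes *abstaining*. It maps bid profiles to winning probabilities with sum at most $1$ and to nonnegative expected payments. A bidder who abstains pays nothing.

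A *prediction* is an instance $(\hat v,\hat B)$ on the same bidders and queries. It is *correct* if it equals the true instance. A *design* maps each prediction to one auction per query.

Let $P_i$ be bidder $i$'s total expected payment. Her bids are *feasible* if $P_i\le B_i$ (budget) and $P_i\le V_i$ (ROS). When all bids are feasible,

$$\sum_iP_i\le \mathrm{LW}.\tag{1}$$

### 2.2 Equilibrium

For $\eta\ge0$, a bid profile is an *$\eta$-equilibrium* if all bids are feasible and no bidder $i$ has a feasible deviation of value greater than $(1+\eta)V_i$. An *equilibrium* is a $0$-equilibrium, which is the notion used in [14]. An equilibrium is *lottery-proof* if, in addition, no bidder gains from a randomized deviation that satisfies her constraints in expectation.

A design is *$R$-robust* for a class of equilibria if each of them satisfies $\mathrm{OPT}\le R\cdot\mathrm{LW}$, for every prediction and instance. It is *$C$-consistent* if each of them satisfies $\mathrm{OPT}\le C\cdot\mathrm{LW}$ when the prediction is correct.

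## 3 Capped Proportional Auction

Fix $C\in(1,2]$ and set

$$\varepsilon=C-1,\qquad \mu=\frac{(1+\varepsilon)^2}{4\varepsilon}\ge1,$$

so that $\varphi(C)=1+\mu$.

Let $\hat\pi$ be an optimal allocation for the predicted instance that allocates every query fully. Split query $j$ into *lots* $\ell=(j,o)$, one of size $\hat\pi_{o,j}$ for each bidder $o$ with $\hat\pi_{o,j}>0$. We call $o$ the *favorite* of the lot. The lot is worth $v_{i,\ell}=\hat\pi_{o,j}v_{i,j}$ to bidder $i$, and its *cap* is $r_\ell=\hat\pi_{o,j}\hat v_{o,j}$.

On each lot, every bidder abstains or bids a number $b_i\ge0$. Let $q$ be the sum of the bids.

- If $q=0$, the lot is divided equally among those who did not abstain, free of charge.
- If $q>0$, bidder $i$ receives the share $b_i/q$. Everyone except the favorite pays her bid. If the favorite has share $x$ and her rivals bid $\beta$ in total, she pays

$$\max\Big\{g(x,\beta),\ \frac q\mu-\beta\Big\},\qquad\text{where } g(x,\beta)=\int_0^x\min\Big\{r_\ell,\frac{\beta}{(1-z)^2}\Big\}\,dz.$$

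In Kelly's mechanism the marginal price at share $z$ is $\beta/(1-z)^2$. The first term caps this price at the favorite's predicted value. The second keeps the revenue at least $q/\mu$. Shares are winning probabilities. A bidder with share zero pays nothing, so the expected payments can be collected by charging only the winner.

For $\beta>0$, a bidder obtains the share $x\in[0,1)$ by bidding $\beta x/(1-x)$. Let $c(x,\beta)$ be the resulting payment. It equals the bid for a non-favorite. For the favorite it equals $\max\{f,g\}$, where

$$f(x,\beta)=\frac{\beta}{\mu(1-x)}-\beta.$$

In both cases $c$ is continuous, convex in $x$, and zero at $x=0$. Write $\mathrm{Spend}(\ell)$ for the total payment on lot $\ell$. We will use two facts.

**(F1)** Nobody pays more than her bid, and $\mathrm{Spend}(\ell)\ge q_\ell/\mu$.

**(F2)** Given any bid and $t\in(0,1)$, the bidder can get at least $t$ times the share for at most $t$ times the payment.

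Fact (F1) is immediate from the payment rule. Fact (F2) follows from convexity if $\beta>0$, and from multiplying the bid by $t$ if $\beta=0$.

**Theorem 3.1.** *For every prediction and instance, every $\eta$-equilibrium of the capped proportional auction satisfies $\mathrm{OPT}\le(\varphi(C)+\eta)\,\mathrm{LW}$.*

*Proof.* Let $\beta_{i,\ell}$ be the total bid of $i$'s rivals on $\ell$. Write $\pi^*_{i,\ell}=\pi^*_{i,j}$ for each lot $\ell$ of query $j$. Let bidder $i$ deviate to the bids

$$z_\ell=\pi^*_{i,\ell}\,(v_{i,\ell}-\beta_{i,\ell})_+.$$

If $z_\ell>0$, then $z_\ell+\beta_{i,\ell}\le v_{i,\ell}$, so she receives value at least $z_\ell$ from $\ell$. She pays at most $z_\ell$, and $\sum_\ell z_\ell\le\mathrm{OPT}_i\le B_i$. The deviation is therefore feasible, and

$$(1+\eta)\,\mathrm{LW}_i\ge\sum_\ell z_\ell\ge \mathrm{OPT}_i-\sum_\ell\pi^*_{i,\ell}\,q_\ell.$$

Summing over $i$ and using (F1) and (1) gives $(1+\eta)\mathrm{LW}\ge\mathrm{OPT}-\mu\,\mathrm{LW}$. ∎

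For $C=2$, this also proves consistency. For $C<2$ we prove a statement that allows prediction errors. Given $\gamma\in(0,1]$, call a lot with favorite $o$ *accurate* if $\gamma v_{o,\ell}\le r_\ell\le v_{o,\ell}$. As in [3], bounded two-sided errors reduce to this case by scaling the caps down. Let $G_i$ be bidder $i$'s total value for the accurate lots of which she is the favorite.

**Theorem 3.2.** *Let $C<2$. Every $\eta$-equilibrium of the capped proportional auction satisfies*

$$\sum_i\min\{B_i,G_i\}\le(1+\eta)\Big(1+\frac{\varepsilon}{\gamma}\Big)\mathrm{LW}.$$

*In particular, $\mathrm{OPT}\le(1+\eta)\,C\cdot\mathrm{LW}$ when the prediction is correct.*

*Proof.* The following lemma shows that a favorite can raise her share, without hurting her ROS constraint, until what she misses is small compared with the lot's revenue.

**Lemma 3.3.** *Consider a lot with cap $r$ whose favorite has value $v\ge r$, share $x$ and payment $p$, and whose other bids sum to $\beta$. The favorite has a bid with share $x'\ge x$ and payment $p'$ such that*

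$$p'-p\le v(x'-x)\qquad\text{and}\qquad r(1-x')\le\varepsilon(\beta+p').$$

*Proof.* If $r=0$ or $x=1$, she keeps her bid. Otherwise, if $\beta=0$, a small enough positive bid gives $x'=1$ and satisfies both inequalities.

Now assume $r,\beta>0$, and omit $\beta$ from the arguments of $f$ and $g$. Let $x'$ be the least $z\ge x$ with $f(z)\ge g(z)$. It exists because $g\le r$ and $f(z)\to\infty$ as $z\to1$. If $x'>x$, the payment equals $g$ on $[x,x']$. The slope of $g$ is at most $r\le v$, which proves the first inequality.

Put $y=1-x'$ and $T=\beta+p'$. Since $p'=f(x')\ge g(x')$,

$$\beta=\mu yT\qquad\text{and}\qquad T\ge\beta+g(x').\tag{2}$$

We must show $ry\le\varepsilon T$. Note that $\mu>1$, so (2) gives $y\le1/\mu<1$.

*Case 1: $\beta\ge r$.* Here $g(x')=r(1-y)$, and (2) gives $r(1-y)\le(1-\mu y)T$. The quadratic $\mu y^2-(1+\varepsilon)y+\varepsilon$ has discriminant zero, so it is nonnegative. Equivalently, $y(1-\mu y)\le\varepsilon(1-y)$. Hence

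$$ry\le \frac{y(1-\mu y)}{1-y}\,T\le\varepsilon T.$$

*Case 2: $\beta<r$.* Let $y_0=\sqrt{\beta/r}$. If $y\ge y_0$, the cap has not been reached and $\beta+g(x')=\beta/y=\mu T>T$, contrary to (2). So $y<y_0$, and

$$T\ge\frac{\beta}{y_0}+r(y_0-y)=2ry_0-ry.$$

Let $\theta=ry/T$. The last inequality gives $\theta<1$. Since $ry_0=\sqrt{r\beta}=T\sqrt{\mu\theta}$, it also gives $1+\theta\ge2\sqrt{\mu\theta}$. Thus

$$\frac{(1+\theta)^2}{4\theta}\ge\mu=\frac{(1+\varepsilon)^2}{4\varepsilon}.$$

The left side is strictly decreasing in $\theta$ on $(0,1]$, so $\theta\le\varepsilon$. ∎

To finish the proof of the theorem, fix a bidder $i$ and let $S_i$ be the total spend on her accurate lots. We claim that

$$\min\{B_i,G_i\}\le\Big(1+\eta+\frac{\eta\varepsilon}{\gamma}\Big)\mathrm{LW}_i+\frac\varepsilon\gamma S_i.\tag{3}$$

This is immediate if $(1+\eta)V_i\ge B_i$. So suppose $(1+\eta)V_i<B_i$, in which case $\mathrm{LW}_i=V_i$.

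Apply Lemma 3.3 to all of her accurate lots and keep her other bids. The new bids satisfy the ROS constraint. Let $V'$ be their value. If $V'>B_i$, then (F2) with $t=B_i/V'$ gives a feasible deviation of value at least $B_i$, which is impossible. So $V'\le B_i$. The new bids are then feasible, and $V'\le(1+\eta)V_i$.

On each of her accurate lots, the lemma gives

$$v(1-x')\le\frac\varepsilon\gamma(\beta+p')\le\frac\varepsilon\gamma\big(\mathrm{Spend}(\ell)+v(x'-x)\big).$$

Summing yields $G_i\le V'+\frac\varepsilon\gamma(S_i+V'-V_i)$, which proves (3).

Each lot has one favorite, so $\sum_iS_i\le\mathrm{LW}$ by (1). Summing (3) proves the first assertion. For a correct prediction, every lot is accurate with $\gamma=1$, and $\sum_i\min\{B_i,G_i\}=\mathrm{OPT}$. ∎

### 3.1 Existence of equilibria

**Theorem 3.4.** *For every prediction and instance, the capped proportional auction has a lottery-proof equilibrium.*

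*Proof.* We first record a continuity property. For fixed $x\in[0,1)$, $\beta>0$ and $t\in(0,1)$,

$$c(tx,\beta')\le t\,c(x,\beta)\quad\text{for all }\beta'\text{ close enough to }\beta.\tag{4}$$

This is trivial for $x=0$. For $x>0$, any convex function $h$ that has $h(0)\le0$ and is not affine on $[0,x]$ satisfies $h(tx)<t\,h(x)$. Together with continuity in $\beta$, this handles $\beta x/(1-x)$ and $f$, and also $g$ when $\beta<r$. When $\beta\ge r$, we have $g(tx,\beta')\le rtx=t\,g(x,\beta)$. This proves (4).

*A perturbed game.* Add a phantom bid $\delta\in(0,1]$ to every lot. Each bidder chooses a vector of shares, equal to zero on lots she does not value, subject to her two constraints.

Let $D$ be the sum of all values. A feasible bid of a non-favorite is at most $D$. If the non-favorites obey this bound, a feasible bid of the favorite is at most $\mu(D+\beta)\le D':=\mu(nD+1)$. Restrict the bid profiles $b$ to the box given by these bounds. Feasible shares are then at most $D'/(D'+\delta)<1$.

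A bidder's set of feasible share vectors is compact and convex, contains $0$, and has a closed graph in $b$. It is lower hemicontinuous by (4), since if $x$ is feasible at $b$ then $tx$ is feasible near $b$. By the maximum theorem, her optimal share vectors form a nonempty convex set with a closed graph.

Map a pair $(x,b)$ to all pairs $(x',b')$ in which $x'$ is optimal against $b$, and $b'_{i,\ell}$ is $\beta_{i,\ell}x_{i,\ell}/(1-x_{i,\ell})$ truncated to the box. Here $\beta_{i,\ell}$ includes the phantom bid. Kakutani's theorem gives a fixed point $(x^\delta,b^\delta)$. Its shares are feasible, so no truncation occurs, and it is an equilibrium of the perturbed game.

*The limit.* Let $\delta\to0$ along a sequence on which $(x^\delta,b^\delta)\to(\bar x,b)$. From now on $\beta_{i,\ell}$ refers to $b$. Set $c(z,0)=0$ for $z\in[0,1]$.

**Claim 3.5.** *Let $z$ be a share vector for bidder $i$, with $z_\ell<1$ wherever $\beta_{i,\ell}>0$. If $\sum_\ell c(z_\ell,\beta_{i,\ell})\le\min\{B_i,v_i\cdot z\}$, then $v_i\cdot z\le v_i\cdot\bar x_i$.*

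*Proof.* We may assume that $z$ vanishes on lots she does not value. Fix $0<t<t'<1$. In the perturbed game, let her take $tz_\ell$ where $\beta_{i,\ell}>0$ and $t'z_\ell$ where $\beta_{i,\ell}=0$.

For small $\delta$, the first group costs at most $t\min\{B_i,v_i\cdot z\}$ by (4). The second group costs $o(1)$, and costs nothing if $z$ vanishes there. If $z$ does not vanish there, the choice $t'>t$ leaves a fixed positive margin in the ROS constraint. The budget constraint has a margin because $t<1$. The choice is thus feasible for small $\delta$, so $v_i\cdot\bar x_i\ge t\,v_i\cdot z$. Let $t\to1$. ∎

By continuity, $\bar x_i$ itself satisfies the hypothesis of the claim. It follows that $\bar x_{i,\ell}=1$ whenever $\beta_{i,\ell}=0$ and $v_{i,\ell}>0$, since otherwise this coordinate could be raised. Hence a lot whose limiting bids are all zero is valued by at most one bidder. On such a lot, let that bidder bid $0$ and everyone else abstain. On all other lots use $b$.

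This profile gives each bidder her limiting value for no more than her limiting payment, so it is feasible. By convexity, a randomized deviation with expected shares $z$ costs at least $\sum_\ell c(z_\ell,\beta_{i,\ell})$. Claim 3.5 shows that no feasible one is profitable. ∎

### 3.2 Coarse correlated equilibria

A *coarse correlated equilibrium* is a distribution over bid profiles that is feasible in expectation, and from which no bidder gains by an independent, possibly randomized, deviation that is feasible in expectation. Its liquid welfare is that of the expected allocation.

**Theorem 3.6.** *For coarse correlated equilibria, the capped proportional auction is $\varphi(C)$-robust. If $\mu\ge2$, it is also $(1+1/\mu)$-consistent, where $1/\mu\le4(C-1)$.*

*Proof.* Repeat the proof of Theorem 3.1 with $\beta_{i,\ell}$ and $q_\ell$ replaced by their expectations. The share $z/(z+\beta)$ is convex in $\beta$, so Jensen's inequality again gives expected value at least $z_\ell$. This proves robustness.

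For consistency, let bidder $i$ bid $\mu v$ on each lot where she is the favorite with value $v=r>0$, and abstain elsewhere. For every $\beta$, her value from such a lot is

$$vx\ge v-\frac\beta\mu\ge v-\Big(1-\frac1\mu\Big)\beta=\frac q\mu-\beta.$$

Also $g\le vx$, so the ROS constraint holds. If the expected value exceeds $B_i$, she mixes with abstention to reduce it to $B_i$.

Summing the resulting bounds over bidders gives $\mathrm{LW}\ge\mathrm{OPT}-\frac1\mu\sum_\ell\mathbb E[\beta_\ell]$, where $\beta_\ell$ is the non-favorites' total bid. Non-favorites pay their bids, so this sum is at most $\mathrm{LW}$. ∎

## 4 Arbitrary Auctions

We now show that no design improves on the curve $\varphi$.

**Theorem 4.1.** *Let $n\ge2$, $C\in(1,2]$ and $1\le R<\infty$. Suppose that a design for $n$ bidders satisfies one of the following.*

*(a) For some $\eta>0$, it is $C$-consistent and $R$-robust for $\eta$-equilibria. Every correctly predicted instance has an $\eta'$-equilibrium for every $\eta'>0$.*

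*(b) It is $C$-consistent and $R$-robust for lottery-proof equilibria, and every correctly predicted instance has one. In each of its auctions, a bidder whose rivals abstain has, for every $w>0$, a bid maximizing $w\pi-p$, where $\pi$ is her winning probability and $p$ her payment.*

*Then $R\ge\varphi(C)-\frac1{n-1}$.*

*Proof.* We take an equilibrium of the predicted instance and find a bidder who faces a high price. We then build another instance in which essentially the same bids form an equilibrium, but that bidder should receive almost everything.

*The predicted instance.* Let $B=1/(n-1)$, and fix $H>1$ and $\delta\in(0,1)$. There are $N$ *main* queries and one *spare* query that nobody values. One large bidder has no budget and value $1/N$ for each main query. Each of the $n-1$ small bidders has budget $B$ and value $H/N$ for each main query. In this proof, a bidder's *share* is her average winning probability over the main queries. Giving each small bidder the share $B/H$ and the large bidder the rest shows that $\mathrm{OPT}\ge2-1/H$.

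In case (b), take $N=1$ and a lottery-proof equilibrium $b$. In case (a), we may assume $\eta\le1$. Set

$$\gamma=\frac{\min\{\delta,\eta\}}{16R},\qquad\zeta=\frac{\gamma\eta}{6},\qquad\eta'=\frac\zeta2,\qquad N\ge\frac{2H}{\zeta B},$$

and take an $\eta'$-equilibrium $b$.

We may assume that everyone abstains on the spare query. This change preserves values and does not raise payments. It creates no profitable deviation, since any deviator can abstain there as well.

Let $1-y$ be the share of the large bidder. Then $\mathrm{LW}\le2-y$, so consistency gives $1-y\ge\frac{2-C}{C}-\frac1H$. Therefore

$$y(2-y)=1-(1-y)^2\le\frac{4(C-1)}{C^2}+\frac2H.\tag{5}$$

Some small bidder $i$ has share $x\le By$. Let $p$ be her payment, and let $u=\min\{H,B/x\}$, where division by zero gives $\infty$. Feasibility gives $p\le ux\le B$. Moreover $u\ge\min\{H,1/y\}$, so (5) implies

$$\frac{u}{2-y}\ge\Big(\frac{4(C-1)}{C^2}+\frac2H\Big)^{-1}.\tag{6}$$

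The prediction, and hence every auction, stays fixed from now on. Call a bidder *content* if her bids are feasible and she satisfies the $\eta$-equilibrium condition in case (a), or the lottery-proof condition in case (b).

**Lemma 4.2.** *We can remove bidder $i$'s budget, change her values, and change her bid on the spare query so that the following hold. She is content. She obtains value at most $B+\delta$. Her values for the main queries are equal and sum to at least $(1-\delta)u$.*

*Proof in case (a).* We first show that no bids on the main queries give her a share $x'$ and a payment $p'$ with

$$x'>(1+\eta')x\qquad\text{and}\qquad p'\le(1-\zeta)ux'.\tag{7}$$

Suppose that some do. Order the queries she wins with positive probability by increasing payment per unit of probability. Keep the shortest prefix whose share $x''$ exceeds $(1+\eta')x$, and abstain elsewhere. Then $x''\le(1+\eta')x+1/N$, and she pays at most $(1-\zeta)ux''$. This is at most $Hx''$. It is also at most

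$$(1-\zeta)\big((1+\eta')B+H/N\big)\le(1-\zeta)(1+\zeta)B\le B.$$

This deviation is feasible in the predicted instance, contradicting the choice of $b$.

If $x=0$, give her total value $(1-\gamma)u$ on the main queries and none on the spare query. A feasible deviation of positive value would satisfy (7), so she is content.

Now let $x>0$. Let $U(z)$ be the supremum of $z\pi_0-p_0$ over the outcomes $(\pi_0,p_0)$ available to her on the spare query when her rivals abstain. The function $U$ is $1$-Lipschitz, and $U(0)=0$.

We claim that $U(z)\ge z/(2R)$ for $z>0$. Consider the instance without budgets whose only positive value is her value $z/2$ for the spare query. Let her use a feasible bid there whose winning probability is within a factor $1+\eta$ of the supremum over feasible bids. Let all other bids be abstentions. This is an $\eta$-equilibrium, so robustness gives $\pi_0\ge1/R$. Feasibility gives $p_0\le z\pi_0/2$, and the claim follows.

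We can therefore choose $z\le4R\gamma ux$ with $U(z)=(1+\eta/4)\gamma ux$, and then a bid on the spare query with $z\pi_0-p_0\ge\gamma ux$. Give her this bid, value $z$ for the spare query, and total value $(1-\gamma)u$ for the main queries. She obtains $V=(1-\gamma)ux+z\pi_0$, and

$$p+p_0\le ux+z\pi_0-\gamma ux=V\le B+\delta.$$

Suppose that a feasible deviation has value greater than $(1+\eta)V$, with share $x'$ and payment $p'$ on the main queries. Then $(1-\gamma)ux'+z>(1+\eta)(1-\gamma)ux$, so

$$x'>\Big(1+\eta-\frac{4R\gamma}{1-\gamma}\Big)x\ge\Big(1+\frac\eta2\Big)x.$$

Her ROS constraint now gives

$$p'\le(1-\gamma)ux'+U(z)\le\Big(1-\gamma+\gamma\,\frac{1+\eta/4}{1+\eta/2}\Big)ux'\le(1-\zeta)ux'.$$

Thus (7) holds, which is a contradiction.

*Proof in case (b).* Let $M$ be the convex hull of the pairs (share, payment) available to her on the main query. No $(x',p')\in M$ has both $x'>x$ and $p'<ux'$. Otherwise she could use it with a probability $t$ for which $tx'$ is slightly above $x$, and abstain the rest of the time. Her payment would be at most $\min\{B,Htx'\}$, so this would be a feasible and profitable deviation in the predicted instance.

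If $x=0$, the value $(1-\delta)u$ therefore makes her content. If $x>0$ and $M$ contains no point $(x',ux')$ with $x'>x$, the value $u$ does. In both cases the spare query keeps value zero.

It remains to treat the case where $x>0$ and $M$ contains such a point. Then every $(x'',p'')\in M$ satisfies $p''\ge ux''$. Indeed, mixing a little of a violating point into $(x',ux')$ would produce a pair excluded above. In particular $p=ux$, and her current bid maximizes $u\cdot\text{share}-\text{payment}$.

Define $U$ as in case (a). We have $U(w)>0$ for all $w>0$. Otherwise, in the instance whose only positive value is her value $w/2$ for the spare query, universal abstention would be a lottery-proof equilibrium with zero welfare.

Let her use a bid on the spare query whose outcome $(\pi_0,p_0)$ attains $U(w)$, and set

$$m=\frac{ux+w\pi_0}{ux+p_0}>1.$$

Give her the values $u/m$ and $w/m$ for the main and spare queries. Her value $V$ then equals her payment $P$, and her bids maximize $mV-P$. Every feasible randomized deviation satisfies

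$$(m-1)V'\le mV'-P'\le mV-P=(m-1)V,$$

so she is content. Finally, $V\le B+w$, and $m\to1$ as $w\to0$. A small enough $w$ completes the proof. ∎

*The true instance.* Change bidder $i$ as in Lemma 4.2. Let $P_h$ be the payment of a bidder $h\ne i$ under $b$. If $P_h=0$, set all her values to zero, which makes her content. If $P_h>0$, set her budget to $P_h$ and multiply her values by $K>2$. She is then content as well, because a deviation that raises her share and costs at most $P_h$ was already feasible in the predicted instance. We have obtained an equilibrium of the required kind.

Let $S=\sum_{h\ne i}P_h$. The large bidder pays at most $1-y$, and the other small bidders pay at most $1-B$ in total. Hence $S+B\le2-y$.

The new equilibrium has $\mathrm{LW}\le S+B+\delta$. On the other hand, a total share of $2/K$ suffices to give the bidders $h\ne i$ liquid welfare $S$, and the rest can go to $i$. Applying robustness and letting $K\to\infty$ gives $S+(1-\delta)u\le R(S+B+\delta)$. Hence

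$$(1-\delta)u\le(R-1)(2-y)+B+R\delta.$$

Divide by $2-y\ge1$ and use (6). Letting $\delta\to0$ and $H\to\infty$ gives $\frac{C^2}{4(C-1)}\le R-1+B$, as required. ∎

The capped proportional auction satisfies (b) with $R=\varphi(C)$, since a bidder whose rivals abstain wins everything by bidding zero. It also satisfies (a) with parameters arbitrarily close to $(C,\varphi(C))$. Letting $n\to\infty$, or $C\to1$, in Theorem 4.1 gives the following.

**Corollary 4.3.** *Under either (a) or (b), the optimal consistency–robustness curve for an unrestricted number of bidders is $R=\varphi(C)$. It is attained under (b) and approached arbitrarily closely under (a). No such design is $1$-consistent with finite robustness, even for two bidders.*

## 5 Proportional Auction with an Endowment

In this section the predicted instance has no budgets. The favorite of query $j$ is a bidder with the highest predicted value, and we denote that value by $\rho_j$. The auction works as follows.

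- Half of the query goes to the favorite for free.
- The other half is a single lot, worth $w_{i,j}=v_{i,j}/2$ to bidder $i$. It is divided as in Section 3, and non-favorites pay their bids.
- Along with her bid $s$, the favorite names a fraction $\kappa\in[0,1]$ and keeps only that fraction of her share of the lot. If she keeps the share $x$, she pays $\max\{s,\rho_jx\}$.

**Theorem 5.1.** *This auction has a lottery-proof equilibrium in every instance. Every equilibrium satisfies $\mathrm{OPT}\le4\,\mathrm{LW}$, even if the true instance has budgets. If the prediction is correct, every equilibrium satisfies $\mathrm{LW}=\mathrm{OPT}$.*

*Proof.* *Robustness.* Let bidder $i$ abstain where she is the favorite and bid $\pi^*_{i,j}(w_{i,j}-\beta_{i,j})_+$ elsewhere. As in Theorem 3.1, this is feasible. Counting her free halves, we get $\mathrm{LW}_i\ge\sum_j\pi^*_{i,j}(v_{i,j}/2-q_j)$. Lot $j$ raises at least $q_j$, so summing gives $\mathrm{LW}\ge\mathrm{OPT}/2-\mathrm{LW}$.

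*Consistency.* Take the optimum that gives each query to its favorite. Bidder $i$'s free halves are then worth $\mathrm{OPT}_i/2$.

Call a bidder *hungry* if she is the favorite of some lot with $\rho>0$ on which her share satisfies $x<1-\beta/\rho$. On that lot she can buy any share $x'\le1-\beta/\rho$ for exactly $\rho x'$. She can therefore add a small value $\Delta$ at an extra cost of at most $2\Delta$. In equilibrium this has three consequences.

1. She has $V_i=P_i$.
2. She pays exactly $\rho x$ on that lot, and she cannot lower any payment without losing value.
3. On no other lot can she make arbitrarily small changes that save at least $\Delta p$ and lose value at most $\Delta v$, where $\Delta p>2\Delta v$.

If either of the first two failed, she would have slack with which to buy more. If the third failed, she could make the change and buy $\Delta=\Delta p-\Delta v$. This preserves her ROS constraint and gains at least $\Delta p-2\Delta v$.

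Fact (F2) holds for this auction too, with the favorite scaling both $s$ and $\kappa$ when $\beta=0$. So on every lot a hungry bidder pays at most twice the value she receives from it. Hence $V_i=P_i\le2(V_i-\mathrm{OPT}_i/2)$, that is, $V_i\ge\mathrm{OPT}_i$.

Now consider a lot with $\rho>0$ whose favorite is not hungry. Her share is $x\ge1-\beta/\rho$, so the lot raises at least $\beta+\rho x\ge\rho$.

Suppose that a hungry bidder $h$ places a positive bid on this lot. Then $\beta>0$, and $x\le1-\beta/q$ implies $q\ge\rho$. If $h$ is the only positive bidder, she can lower her bid at no loss, contrary to the second consequence. Otherwise her marginal price is $q/(1-x_h)>\rho\ge2w_{h,j}$, contrary to the third.

All the revenue of these lots thus comes from bidders who are not hungry. Summing over those bidders gives $\sum V_i\ge\sum P_i\ge\sum\mathrm{OPT}_i$. Adding the hungry bidders gives $\mathrm{LW}\ge\mathrm{OPT}$.

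*Existence.* We follow the proof of Theorem 3.4, treating a favorite with $\rho=0$ as a non-favorite. The free halves add a nonnegative constant to each bidder's value, which preserves every feasibility estimate there. The favorite's cheapest payment for a share $x$ is

$$c(x,\beta)=\max\Big\{\frac{\beta x}{1-x},\ \rho x\Big\}.$$

This is convex, is at least her bid, and satisfies (4). The perturbed games therefore have equilibria.

In Claim 3.5, set $c(z,0)=\rho z$ for the favorite, and put all her own lots in the group scaled by $t$. If the limiting $\beta$ on such a lot is zero, the share $tz$ costs exactly $\rho tz$ for small $\delta$. The claim follows as before.

Finally, consider a lot whose limiting bids are all zero. If a non-favorite values it, her limiting share is $1$, and we let her bid $0$ while the others abstain. Otherwise the favorite bids $0$ with $\kappa$ equal to her limiting share, and the others abstain. On all other lots we use the limiting bids with $\kappa=1$. Each bidder again receives her limiting value for no more than her limiting payment, and the claim excludes profitable deviations. ∎

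In this auction a bidder whose rivals abstain has a bid maximizing $w\pi-p$, namely $0$, with $\kappa\in\{0,1\}$ if she is the favorite. So on predictions without budgets it meets condition (b) of Theorem 4.1 with $C=1$ and $R=4$. By Corollary 4.3, no design does so on all predictions.

## 6 Discussion

With ROS and budget constraints, the curve $\varphi$ describes exactly how much a per-query auction can gain from an untrusted prediction. The curve is flat at $C=2$: improving the PoA under a correct prediction by a small amount $d$ costs only about $d^2/4$ in the worst case. At the other end, a PoA of $1+\varepsilon$ requires a worst case of about $1/(4\varepsilon)$, and this divergence disappears without budgets.

Several questions remain. For a fixed number of bidders, our bounds on robustness differ by $1/(n-1)$. For coarse correlated equilibria, Theorem 3.6 loses up to a factor $4$ in $C-1$. Our lower bound mispredicts budgets as well as values, so a platform that knows the budgets exactly might do better. We also do not know whether the constant $4$ in Theorem 5.1 is optimal, or whether the curve $\varphi$ can be attained with several slots per query.
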